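\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}

\title{\bf Bosonic M Theory and the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horowitz and Susskind proposed that strongly coupled bosonic string theory is
described by 27 dimensional gravity and a three-form on an interval. Their
reduction gives the string effective action with a dilaton kinetic term that is
too large by a factor of $125/121$. We trace this factor to the Dirichlet
boundary condition on the three-form. The general boundary condition at the same
order in derivatives involves one length $\ell$ and no new degrees of freedom.
For every $\ell>0$, the factor decreases from $125/121$ to exactly $1$ as the
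interval shrinks. In $d$ dimensions the limit is $1+(d-26)/(d-6)^2$, so the
agreement holds only in the critical dimension. We also construct extremal
strings and 21-branes whose tensions interpolate between those of string theory
and those of the 27 dimensional branes.
\end{abstract}

\section{Introduction}

At strong coupling the $E_8\times E_8$ heterotic string develops an eleventh
dimension, which is an interval bounded by two walls \cite{hw}. Horowitz and
Susskind \cite{hs} conjectured that the closed bosonic string behaves in the same
way (see also \cite{rey}). Their bosonic M theory lives in 27 dimensions and
contains a metric and a three-form $C$ at low energy. A membrane stretched between
the walls plays the role of the string, and the tachyon is related to a process in
which the walls meet and annihilate.

The sharpest test of this idea is whether the theory on the interval reproduces
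the action of the massless string modes,
\be\label{string}
S=\int d^{26}x\sqrt{-g}\,e^{-2\phi}\Big[R+4c\,(\nabla\phi)^2
-\tfrac1{12}H_{ijk}H^{ijk}\Big],\qquad c=1 .
\ee
The reduction in \cite{hs} has this form, but with $c=125/121$. It was suggested
there that $c$ might depend on the coupling, although no mechanism was given.

The discrepancy has since been the main objection to the proposal. Lambert and
West \cite{lw} pointed out that $c=1$ is required by the coset symmetries which
contain T-duality. They showed that gravity with a three-form potential has such
symmetries only in eleven dimensions, and that adding a dilaton in 27 dimensions
does not help. They concluded that a 27 dimensional theory with the symmetries of
the string has no local action of a familiar type. A systematic study of the higher
dimensional origin of coset symmetries found no sign of bosonic M theory either
\cite{keur}, and the wrong coefficient remains central to a recent critique based
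on Kac-Moody symmetry \cite{glennon}. To our knowledge, (\ref{string}) has not been
obtained from any 27 dimensional theory without a dilaton.

These arguments concern the action in the bulk. An interval also has walls, and
when it is short the walls can dominate. In this paper we keep the bulk action of
\cite{hs} and include the wall terms of the same order in derivatives. One
combination of them affects the massless fields, and it defines a length $\ell$.
We will show that an interval of length $L$ gives the action (\ref{string}) with
\be\label{main}
c=1+\frac{L\,(8L+5\ell)}{2\,(11L+5\ell)^2},\qquad
e^{2\phi}=L^5(L+\ell)^6
\ee
in 27 dimensional Planck units. The old value $125/121$ is recovered if $\ell=0$,
or if $L\gg\ell$. For any $\ell>0$, the weak coupling limit $L\to0$ gives $c=1$.

It might seem that one wrong number has been cured by adjusting one new parameter.
However, the limit does not depend on $\ell$. If the calculation is repeated with
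$d$ dimensional walls, the result is
\be\label{crit}
\lim_{L\to0}c=1+\frac{d-26}{(d-6)^2}\quad(\ell>0),\qquad\qquad
c=1+\frac{d-10}{(d-4)^2}\quad(\ell=0).
\ee
The Dirichlet condition therefore works in the critical dimension of the
superstring, and the general condition works in the critical dimension of the
bosonic string. No worldsheet input is used to obtain the number 26.

The tools we need are known. Kinetic terms localized on branes were studied in
\cite{dgp}, and mixed boundary conditions for gauge fields on an interval in
\cite{csaki}. Bulk loops generate couplings on orbifold fixed planes \cite{ggh}, so
such terms should be expected in a theory without supersymmetry. The long
wavelength expansion between two walls follows \cite{low,ks}. What is new is the
application to bosonic M theory, namely (\ref{main}), (\ref{crit}) and the brane
solutions of section 3. These are statements about the classical theory at two
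derivatives. They remove an objection to the conjecture, but they do not prove it.

\section{The Low Energy Theory}

We first describe the boundary conditions, and then solve the field equations
across the interval. After comparing the result with string theory, we check that
the massless spectrum and the interpretation of the tachyon are preserved.

We set $16\pi G_{27}=1$. Bulk curvatures carry a hat, and $i,j,\dots$ label
directions along the walls. For $p$-forms we write
$\la a,b\ra=a_{i_1\dots i_p}b^{i_1\dots i_p}/p!$, and $\iota$ denotes contraction
with a vector. As in \cite{hs}, the cosmological constant and the wall tensions are
taken to vanish, so that flat space is a solution.

\subsection{Boundary Conditions}

Label the walls by $\pm$. Let $h_{ij}$ be the induced metric, $n$ the outward unit
normal, and $K_{ij}$ the extrinsic curvature. With $F=dC$, the action is
\be\label{action}
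S=\int\sqrt{-\hat g}\,\Big(\hat R-\half|F|^2\Big)
+\sum_\pm\int_\pm\sqrt{-h}\,\Big(2K+r_\pm R-\frac1{2\lambda_\pm}|C-db_\pm|^2\Big).
\ee
Here $R$ is the curvature of $h$, the constants $r_\pm$ and $\lambda_\pm$ are
lengths, and $C$ is pulled back to the wall in the last term. The two-forms
$b_\pm$ are St\"uckelberg fields. Under $\delta C=d\Lambda$ they shift by the
boundary value of $\Lambda$, so they can be gauged away.

For a form $a$ on a wall, define
\be
t_{ij}(a)=\la\iota_ia,\iota_ja\ra-\half h_{ij}|a|^2 .
\ee
The bulk equations are
\be\label{bulk}
\hat G_{MN}=\half\Big(\la\iota_MF,\iota_NF\ra-\half\hat g_{MN}|F|^2\Big),
\qquad d*F=0 .
\ee
Varying $C$ and $h_{ij}$ on the walls gives
\begin{align}
C-db_\pm&=-\lambda_\pm\,\iota_nF, \label{robin}\\
K_{ij}-Kh_{ij}+r_\pm G_{ij}&=\half\lambda_\pm\,t_{ij}(\iota_nF). \label{junction}
\end{align}
The equation for $b_\pm$ follows from (\ref{robin}) and $d*F=0$.

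The theory of \cite{hs} is the case $r_\pm=\lambda_\pm=0$. Then (\ref{robin})
says that the tangential components of $C$ vanish on the walls up to a gauge
transformation. This is what happens if $C$ is continuous and odd under the $Z_2$
of $S^1/Z_2$. For $\lambda_\pm\ne0$ we have a Robin condition instead. On the
covering circle $C$ is still odd, but it jumps at the fixed planes.

No symmetry of the problem forbids $\lambda_\pm$. Although the last term in
(\ref{action}) looks like a mass, (\ref{robin}) shows that it is proportional to
$|\iota_nF|^2$, which has two derivatives and is even under the $Z_2$. In terms of
the 22-form potential dual to $C$, it is an ordinary kinetic term localized on the
wall. It is thus on the same footing as the induced Einstein term $r_\pm R$.

\subsection{Reduction to 26 Dimensions}

Let $r=r_++r_-$ and $\lambda=\lambda_++\lambda_-$, and let $L(x)$ be the length of
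the interval. We claim that at long wavelengths the equations
(\ref{bulk})--(\ref{junction}) are equivalent to those of
\be\label{eff}
S_{\rm eff}=\int d^{26}x\sqrt{-h}\,\Big[\Phi R-\frac{|H|^2}{2(\Phi+\ell)}\Big],
\qquad \Phi=L+r,\qquad \ell=\lambda-r ,
\ee
where $H=dB$. The derivation does not depend on the dimension of the walls.

Choose coordinates in which the walls are at $y=0,1$ and
\be
\widehat{ds}^2=N^2dy^2+h_{ij}\,dx^idx^j,\qquad F=N\,dy\wedge f+F_\parallel ,
\ee
so that $L=\int_0^1N\,dy$. We expand about the flat vacuum, counting each $x$
derivative as order $\epsilon$. The three-form $f$ is of order $\epsilon$, while
$F_\parallel$ and $\partial_yh_{ij}$ are of order $\epsilon^2$. The fields $h_{ij}$
and $L$ may change by a large amount over long distances. The expansion is good
when the wavelengths and radii of curvature are large compared with the inverse
Kaluza-Klein masses, which we compute in section 2.4.

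Consider the three-form first. The components of $d*F=0$ give
\be\label{maxwell}
\nabla^if_{ijk}=0,\qquad \partial_yf=O(\epsilon^3).
\ee
From now on $d$ acting on tangential forms is the exterior derivative along the
walls. The Bianchi identity and the derivative of (\ref{robin}) read
\be\label{bianchi}
\partial_yF_\parallel=d(Nf),\qquad F_\parallel(0)=\lambda_-\,df,\qquad
F_\parallel(1)=-\lambda_+\,df .
\ee
The first two of these determine $F_\parallel$. The third is then satisfied if and
only if
\be\label{Hdef}
H\equiv(L+\lambda)f=(\Phi+\ell)f
\ee
is closed. In fact, integrating $F=dC$ across the interval and using (\ref{robin})
gives $H=dB$, with $B=b_+-b_--\int_0^1\iota_{\partial_y}C\,dy$. Together with
(\ref{maxwell}), this is the $B$ equation of (\ref{eff}).

Now turn to the metric. Let $e=N^{-1}\partial_y$, and let
$\pi_{ij}=K_{ij}-Kh_{ij}$ be computed with this normal on each surface of constant
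$y$. Dropping terms of order $\epsilon^4$, the Gauss-Codazzi equations are
\begin{align}
\hat G_{ee}&=-\half R,\qquad\qquad \hat G_{ei}=\nabla^j\pi_{ij},\nonumber\\
N\hat G_{ij}&=NG_{ij}-(\nabla_i\nabla_j-h_{ij}\nabla^2)N-\partial_y\pi_{ij}.
\end{align}
Writing $t_{ij}=t_{ij}(f)$, the Einstein equations become
\begin{align}
R+\half|f|^2&=0, \label{nn}\\
\partial_y\pi_{ij}&=NG_{ij}-(\nabla_i\nabla_j-h_{ij}\nabla^2)N-\half N t_{ij},
\label{ij}\\
\nabla^j\pi_{ij}&=\half\la f,\iota_iF_\parallel\ra . \label{ni}
\end{align}
By (\ref{Hdef}), equation (\ref{nn}) is the $\Phi$ equation of (\ref{eff}). Since
$n=-e$ at $y=0$ and $n=e$ at $y=1$, the wall conditions (\ref{junction}) are
\be\label{ends}
\pi_{ij}(0)=r_-G_{ij}-\half\lambda_-t_{ij},\qquad
\pi_{ij}(1)=-r_+G_{ij}+\half\lambda_+t_{ij}.
\ee
The first of these and (\ref{ij}) determine $\pi_{ij}$, and hence the $y$
dependence of the metric. The second is then satisfied if and only if
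\be
(L+r)\,G_{ij}-(\nabla_i\nabla_j-h_{ij}\nabla^2)L=\half(L+\lambda)\,t_{ij}.
\ee
This is the metric equation of (\ref{eff}).

It remains to show that (\ref{ni}) imposes nothing further. Because $f$ is
divergence free, $\nabla^jt_{ij}=-\la f,\iota_i\,df\ra$. It follows from
(\ref{bianchi}) and (\ref{ends}) that (\ref{ni}) holds at $y=0$. The divergence of
(\ref{ij}) is
\begin{align}
\partial_y\nabla^j\pi_{ij}
&=-\half R\,\nabla_iN-\half t_{ij}\nabla^jN+\half N\la f,\iota_i\,df\ra\nonumber\\
&=\half\Big(|f|^2\nabla_iN-\la\iota_if,\iota_jf\ra\nabla^jN
+N\la f,\iota_i\,df\ra\Big)=\half\la f,\iota_i\,d(Nf)\ra ,
\end{align}
where we used (\ref{nn}) in the second step. By (\ref{bianchi}) this is the $y$
derivative of the right side of (\ref{ni}). So (\ref{ni}) holds for all $y$, and
the claim is established.

One may ask whether other wall terms would change the form of (\ref{eff}). Consider
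any local term built from the curvature, $K_{ij}$, $F$ and their derivatives. To
first order in its coefficient, its effect is given by its value on the solution
just found. At order $\epsilon^2$ the available scalars are $\hat R$,
$\hat R_{ee}$, $R$, $K$ and $|f|^2$. Normal derivatives of the bulk scalars vanish
at this order. By (\ref{bulk}), (\ref{nn}) and the trace of (\ref{ends}), each of
the five is a constant multiple of $|f|^2=|H|^2/(\Phi+\ell)^2$. Adding this to
(\ref{eff}) simply shifts $\ell$.

The induced Einstein terms likewise only shift $L$ and $\ell$ in (\ref{eff}). We
therefore take $r_\pm=0$ and $\lambda_\pm=\ell/2$ in what follows, so that
$\Phi=L$ and the two walls are identical.

\subsection{The Weak Coupling Limit}

To see the role of the dimension, we compare with string theory for walls of any
dimension $d>6$. It costs nothing to allow a general coefficient for $|H|^2$:
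\be\label{general}
S=\int d^dx\sqrt{-h}\,\big[LR-\half Z(L)|H|^2\big],\qquad
\kappa\equiv1-\frac{d\ln Z}{d\ln L}.
\ee
Put $u=\ln L$ and $h=e^{2w}g$. The Weyl transformation of $R$ and an integration
by parts give
\begin{align}\label{weyl}
S=\int d^dx\sqrt{-g}\,Le^{(d-2)w}\Big[&R+(d-1)(d-2)(\nabla w)^2\nonumber\\
&+2(d-1)\nabla w\cdot\nabla u-\frac{Z}{2L}e^{-4w}|H|^2\Big].
\end{align}
In the string frame the first and last terms have the same prefactor, which is
$e^{-2\phi}$. This fixes
\be\label{frame}
e^{4w}=Z/L,\qquad e^{-2\phi}=Le^{(d-2)w}.
\ee
Hence $\nabla w=-\frac14\kappa\nabla u$ and
$2\nabla\phi=\frac14[(d-2)\kappa-4]\nabla u$. Substituting in (\ref{weyl}), we find
an action of the form (\ref{string}) with
\be\label{cgen}
c=\frac{(d-1)\,\kappa\,[(d-2)\kappa-8]}{[(d-2)\kappa-4]^2}
=1+\frac{(d-2)\kappa^2-8\kappa-16}{[(d-2)\kappa-4]^2}.
\ee

For our theory $Z=1/(L+\ell)$, so
\be\label{kappa}
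\kappa=1+\frac{L}{L+\ell}.
\ee
If $\ell=0$ then $\kappa=2$. If $\ell>0$ then $\kappa\to1$ as $L\to0$. These two
values in (\ref{cgen}) give (\ref{crit}). For $d=26$ we have
\be\label{c26}
c=1+\frac{(\kappa-1)(3\kappa+2)}{2(6\kappa-1)^2},\qquad
g_{ij}=\sqrt{L(L+\ell)}\;h_{ij},\qquad e^{2\phi}=L^5(L+\ell)^6 ,
\ee
and inserting (\ref{kappa}) gives (\ref{main}). With $x=L/\ell$ one finds
$dc/dx=25(x+1)/[2(11x+5)^3]>0$. So $c$ rises monotonically from $1$ to $125/121$
as the coupling grows.

The Einstein frame provides a check. Setting $h=L^{-1/12}g_E$ in (\ref{eff}) gives
\be\label{einstein}
S_{\rm eff}=\int d^{26}x\sqrt{-g_E}\,\Big[R-\tfrac{25}{24}(\nabla u)^2
-\frac{e^{-5u/6}}{2(e^u+\ell)}\,|H|^2\Big].
\ee
Let $\beta$ be the logarithmic derivative of the coefficient of $|H|^2$ with
respect to the canonical scalar $5u/\sqrt{12}$. Then $\beta^2=(6\kappa-1)^2/75$.
The condition for a coset symmetry is $\beta^2=8/(d-2)=1/3$ \cite{lw}, and this is
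precisely the value at $\kappa=1$. At $\kappa=2$ one has $\beta^2=121/75$. Measured
in this way the original discrepancy was not small, since $\beta$ was too large by
a factor of $11/5$.

Equation (\ref{c26}) also shows that there was essentially no other way to obtain
the string action. Within the class (\ref{general}), $c=1$ requires $\kappa=1$ or
$\kappa=-2/3$. In the second case a long interval would be weakly coupled. So if a
short interval is to describe the perturbative string, $Z$ must be independent of
$L$. A two-form in the bulk has $Z\propto L$, and a three-form in the bulk has
$Z\propto1/L$. A constant $Z$ means that the energy of $H$ resides on the walls.

There is a limit in which the agreement holds at all couplings. Let
$\ell\to\infty$ with $\tilde B=B/\sqrt\ell$ fixed. Then (\ref{eff}) becomes
\be\label{bd}
S=\int d^{26}x\sqrt{-h}\,\big[LR-\half|d\tilde B|^2\big],
\ee
which has $\kappa=1$ identically. It is therefore the action (\ref{string}) after a
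change of variables. In this limit the bulk stress tensor, which is of order
$1/\ell$, disappears, while the wall stress tensor stays finite. Thus (\ref{bd}) is
also the reduction of pure 27 dimensional gravity with a free two-form on one wall.
Being equal to (\ref{string}), it has the $O(n,n)$ symmetry on a torus \cite{ms}
and all the other coset symmetries found in \cite{lw}. These symmetries can
therefore arise from a local 27 dimensional action without a dilaton, provided that
the action includes a wall term.

\subsection{Spectrum and Tachyon}

The new boundary condition would be of little use if it introduced massless fields
or instabilities. We now show that for $\ell>0$ it does neither.

Expand about a flat interval with $C=0$. The stress tensors are quadratic in the
three-form, so the gravitational modes are the usual ones: a massless graviton, the
scalar $L$, and massive gravitons with $m=\pi j/L$ for $j=1,2,\dots$. There is no
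massless vector.

For the three-form, let $y\in[0,L]$ now be proper distance, and choose the gauge
$\iota_{\partial_y}C=0$. Then $B=b_+-b_-$, and we define a field $\psi(x,y)$ by
\be
C=db_-+\frac{y+\ell/2}{L+\ell}\,H+\psi .
\ee
It follows that $F_\parallel=d\psi$ and $\partial_yC=H/(L+\ell)+\partial_y\psi$.
On the walls, $C-db_\pm=\psi\mp\ell H/[2(L+\ell)]$. When these are inserted in
(\ref{action}), the terms that mix $H$ and $\psi$ in the bulk integrate to boundary
values and cancel those on the walls. The 26 dimensional Lagrangian is
\be
-\frac{|H|^2}{2(L+\ell)}-\half\int_0^Ldy\,\big(|d\psi|^2+|\partial_y\psi|^2\big)
-\frac1\ell\big(|\psi(0)|^2+|\psi(L)|^2\big).
\ee
Expand $\psi$ in the eigenfunctions of $-\partial_y^2$ that obey
$\psi+\half\ell\,\partial_n\psi=0$. This operator is strictly positive for
$\ell>0$. We obtain one massless two-form and a tower of massive three-forms, all
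with kinetic terms of the correct sign. The lightest mass is the smallest root of
\be
m\tan(mL/2)=2/\ell .
\ee
It is $m\approx\pi/L$ for $L\gg\ell$, and $m\approx2/\sqrt{L\ell}$ for $L\ll\ell$.
By (\ref{c26}), all the Kaluza-Klein masses diverge in string units as $L\to0$. The
massless fields are exactly $g_{ij}$, $B_{ij}$ and $\phi$.

If $\ell$ were negative, there would be a mode with $m^2=-k^2$, where
$k\tanh(kL/2)=2/|\ell|$. Stability therefore requires $\ell\ge0$. The theory of
\cite{hs} lies at the end of the allowed range, and it is the only point in that
range at which the weak coupling limit is not the string action.

In \cite{hs} the closed string tachyon was associated with the instanton of
\cite{witten,fh}, which is the euclidean Schwarzschild metric divided by the
reflection of its circle. This metric is Ricci flat. Its walls are fixed by an
isometry, so they have $K_{ij}=0$. With $C=b_\pm=0$, it solves
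(\ref{bulk})--(\ref{junction}) for every $\ell$, and its action does not depend on
$\ell$. The two walls join smoothly in this solution, which is possible because we
chose them to be identical. The decay of the interval, and its suppression as
$L\to\infty$, are thus unchanged.

\section{Branes}

Since we have not altered the bulk, the black 2-branes and 21-branes of
\cite{hs,ght} are still solutions of the uncompactified theory. So are
$AdS_4\times S^{23}$ and $AdS_{23}\times S^4$, which remain perturbatively stable
\cite{dfghm}. In this section we ask how the extremal branes are related to those
of string theory. We will find extremal solutions of (\ref{eff}) for every
asymptotic value of $L$, with string frame tensions
\be\label{tensions}
T_1=\frac{\mu_e}{\sqrt{\nu_e}},\qquad
T_{21}=\frac{\mu_m\,e^{-2\phi}}{\sqrt{\nu_m}} .
\ee
Here $\mu_e$ and $\mu_m$ are the charges. The functions $\nu_e$ and $\nu_m$ of
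$L/\ell$ both tend to $1$ at weak coupling and to $33/25$ at strong coupling. We
use the method of first order flows, as in \cite{flow}.

Let the world volume have dimension $n=2$ or $22$, and put $\tilde n=24-n$. The
21-brane carries a flux $\mu_m$ of $H$ through an $S^3$. The string carries a flux
$\mu_e$ of $*_hf$ through an $S^{23}$. These are the 27 dimensional charges.
Indeed $*_hf$ is, up to sign, the restriction of $*F$ to a wall. By
(\ref{bianchi}), $\oint H$ is the flux of $F$ through $S^3\times[0,L]$ closed off
by a ball on each wall.

In both cases we can write the last term of (\ref{einstein}) as
$-\half Y(u)|{\cal F}|^2$, where $\cal F$ is a magnetic $(\tilde n+1)$-form with
flux $\mu$, and
\be
Y_e=e^{5u/6}(e^u+\ell),\qquad Y_m=1/Y_e .
\ee
Take
\be
ds_E^2=e^{2U/n}\,\eta_{ab}\,dx^adx^b
+e^{-2U/\tilde n}\big(d\rho^2+\rho^2d\Omega_{\tilde n+1}\big),
\ee
with $U$ and $u$ functions of $\tau=1/(\tilde n\,\Omega_{\tilde n+1}\rho^{\tilde n})$
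and $U=0$ at $\tau=0$. Here $\Omega_q$ is the area of the unit $S^q$. The mixed
components of the Ricci tensor are $-\nabla^2U/n$ along the brane and
$\nabla^2U/\tilde n$ along the sphere. In the radial direction they are
$\nabla^2U/\tilde n-(1/n+1/\tilde n)(\nabla U)^2$. Since $n\tilde n=44$ for both
branes, the field equations take the common form
\begin{gather}
U''=\tfrac{11}{12}\,\mu^2Ye^{2U},\qquad u''=\tfrac{6}{25}\,\mu^2Y_u\,e^{2U},
\nonumber\\
\tfrac{6}{11}U'^2+\tfrac{25}{24}u'^2=\half\mu^2Ye^{2U}, \label{second}
\end{gather}
where a prime is $d/d\tau$ and a subscript $u$ is $d/du$. Suppose that $W(u)>0$
satisfies
\be\label{hj}
\tfrac{11}{12}W^2+\tfrac{12}{25}W_u^2=\mu^2Y .
\ee
Then differentiation shows that (\ref{second}) is solved by
\be\label{first}
U'=-\tfrac{11}{12}e^UW,\qquad u'=-\tfrac{12}{25}e^UW_u .
\ee
The ADM tension in the Einstein frame is $-2(1/n+1/\tilde n)U'(0)$, which equals
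the asymptotic value of $W$.

We must now solve (\ref{hj}). Let $v=u$ for the string and $v=-u$ for the 21-brane.
In both cases
\be
\sigma(v)\equiv\half\,\frac{d\ln Y}{dv}=\frac{6\kappa-1}{12},
\ee
which lies in $I=[\frac5{12},\frac{11}{12}]$ and tends to the endpoints of $I$ as
$L\to0$ and $L\to\infty$. Write
\be\label{Wnu}
W=\mu\sqrt{Y/\nu},\qquad \nu=\tfrac{11}{12}+\tfrac{12}{25}z^2 .
\ee
Equation (\ref{hj}) holds if $z=d\ln W/dv$, and this is equivalent to
\be\label{zeq}
\frac{dz}{dv}=(\sigma-z)\Big(z+\frac{275}{144\,z}\Big).
\ee

This equation has exactly one solution that stays in $I$ for all $v$. For
existence, note that a solution starting in $I$ cannot leave it as $v$ increases.
The solutions with $z(-j)=\frac5{12}$ increase with $j$ and are bounded, so they
converge to a solution on the whole line. For uniqueness, the $z$ derivative of the
right side of (\ref{zeq}) obeys
\be
\sigma-2z-\frac{275\,\sigma}{144\,z^2}\le\frac1{12}-\frac{125}{132}<0
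\ee
when $z$ and $\sigma$ are in $I$. Two distinct solutions would therefore separate
exponentially as $v\to-\infty$, and could not both remain in $I$.

To find the limits, call the second factor in (\ref{zeq}) $k(v)$, so that $k>2$.
The bounded solution satisfies
\be
z(v)=\int_{-\infty}^vdv'\,k(v')\,\sigma(v')\exp\Big(-\int_{v'}^vk\Big).
\ee
This is an average of $\sigma$ with an exponentially decaying weight, so $z$ has
the same limits as $\sigma$. Thus $z\to\frac5{12}$ and $\nu\to1$ as $L\to0$, while
$z\to\frac{11}{12}$ and $\nu\to\frac{33}{25}$ as $L\to\infty$.

Along the flow (\ref{first}) one has $(e^{-U}/W)'=\nu$ and
$v'=-\frac{12}{25}z\,e^UW$. Since $\nu$ and $z$ are bounded above and below by
positive constants, the solution exists for all $\rho>0$, and $v\to-\infty$ at the
core. The interval shrinks toward the core of the string and grows toward the core
of the 21-brane. As usual, the reduced description applies to branes of large
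charge, and only outside the innermost region.

In the wall metric $h$ the tension is $L^{n/24}W$. Using (\ref{Wnu}),
\be\label{Th}
T_1^{(h)}=\mu_e\sqrt{\frac{L(L+\ell)}{\nu_e}},\qquad
T_{21}^{(h)}=\mu_m\sqrt{\frac{L}{(L+\ell)\,\nu_m}},
\ee
and converting to the string frame with (\ref{c26}) gives (\ref{tensions}).

For $L\gg\ell$ the tensions (\ref{Th}) approach $5\mu_eL/\sqrt{33}$ and
$5\mu_m/\sqrt{33}$. These are the tensions of a stretched membrane and of a
21-brane in 27 dimensions. To see this, note that the extremal solutions of
\cite{hs} with horizon radius $r_0$ have
\begin{align}
T_2&=\tfrac{50}{3}\,\Omega_{23}r_0^{22}, &
\mu_e&=\sqrt{\tfrac{1100}{3}}\;\Omega_{23}r_0^{22},\nonumber\\
T_{21}&=\tfrac{25}{11}\,\Omega_4r_0^3, &
\mu_m&=\sqrt{\tfrac{75}{11}}\;\Omega_4r_0^3,
\end{align}
and both ratios are $5/\sqrt{33}$. For $L\ll\ell$ the tensions (\ref{tensions})
become $\mu_e$ and $\mu_me^{-2\phi}$. These are the values for the fundamental
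string and its magnetic dual \cite{dghr}.

The powers of the coupling in (\ref{tensions}) were already checked in \cite{hs}.
We can now test the coefficients too. For a minimal Dirac pair, $\mu_e\mu_m=2\pi$.
Since $16\pi G_{26}=e^{2\phi}$ in the string frame,
\be
16\pi G_{26}\,T_1T_{21}=\frac{2\pi}{\sqrt{\nu_e\nu_m}} .
\ee
String theory gives $2\pi$. With the Dirichlet condition, the extremal branes give
$\frac{25}{33}\cdot2\pi$ at every coupling. With $\ell>0$ they give $2\pi$ at weak
coupling.

\section{Discussion}

We have shown that the two-derivative action of the closed bosonic string follows
from bosonic M theory with the correct coefficients. The only change needed is to
allow the general boundary condition for the three-form. The factor $125/121$ is
then the strong coupling value of a known function whose weak coupling value is
one, and this works only for $d=26$. The massless spectrum, the instanton and the
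27 dimensional branes of the original proposal are all retained.

Several questions remain.

1) How large is $\ell$? We cannot compute it. If it is large in Planck units, there
is a window $1\ll L\ll\ell$ in which the classical 27 dimensional theory is
reliable and already has the string action. If it is of order one, the limit
$L\to0$ is an extrapolation, as it was in \cite{hs}, but one that now gives the
right answer. In either case $e^{2\phi}\ge L^{11}$, so the classical regime never
overlaps with string perturbation theory. In particular, the correction
$c-1\approx L/(10\ell)$ scales as $e^{2\phi/5}$, and should not be read as a
prediction for a string loop.

2) Is T-duality a symmetry of the reduced action at all couplings? For finite
$\ell$, the continuous $O(n,n)$ symmetry appears only as $L/\ell\to0$. If one
insists on it for all $L$, as advocated in \cite{lw,glennon}, one is led to
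(\ref{bd}). The bulk is then pure gravity, and the membranes are lost. Our
calculation does not decide between these possibilities.

3) What about the rest of the string spectrum? We have not derived the $\alpha'$
corrections, the mass of the tachyon or the D-brane tensions. For $L\ll\ell$, the
Kaluza-Klein gravitons have string frame masses proportional to $e^{-\phi/2}$, so
they do not scale like D0-branes. We have also assumed, without explanation, that
the cosmological constant and the wall tensions vanish.

4) Do open strings fit into this picture? There is one suggestive fact. The open
string photon has the Lagrangian $\sqrt{-g}\,e^{-\phi}|dA|^2$. Using (\ref{frame})
with constant $Z$, this is proportional to $\sqrt{-h}\,L^{(d-2)/8}|dA|^2$. A
Kaluza-Klein vector on a circle of length $L$ has $\sqrt{-h}\,L^3|dA|^2$, and the
two agree precisely when $d=26$. A circle has no walls to support the two-form, so
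we do not know how to turn this into a duality.

\end{document}
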